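# Strong F-regularity of unipotent invariants: more subgroups, a Boutot-type theorem, and a converse

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group with Borel subgroup $B=TU$, the roots of $U$ being positive. Passing to the simply connected cover of $[G,G]$ changes neither $U$ nor the property of having a good filtration, so **we assume that $G$ is semisimple and simply connected**.

A *$G$-algebra* is a finitely generated commutative $k$-algebra with a rational $G$-action. We write $q=p^r$, $St_r$ for the $r$th Steinberg module, and $St=St_1$. For a reduced ring $A$, $A^q$ denotes the subring of $q$th powers.

Following Hashimoto [H3], a reduced $G$-algebra $A$ is **$G$-$F$-pure** if, for some $r\ge1$, the inclusion $St_r\otimes A^q\subset St_r\otimes A$ has a $G$-equivariant $A^q$-linear retraction. This is a form of Mathieu's canonical Frobenius splitting [M], [vdK].

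### Previously known results

Suppose that $S=\operatorname{Sym}V$ has a good filtration. Hashimoto proved that $S^G$ is strongly $F$-regular [H1], and that $S$ is $G$-$F$-pure and $S^U$ is $F$-pure [H2, Lemma 2 and Theorem 1]. The strongest results I know of are in his later paper [H3]:

* $S^{U_P}$ is a strongly $F$-regular Gorenstein UFD, where $U_P$ is the unipotent radical of any parabolic subgroup [H3, Corollary 5.5].
* If $A$ is $G$-$F$-pure, $F$-rational, *positively graded and Gorenstein*, then $A^G$ and $A^U$ are strongly $F$-regular [H3, §4].
* If $A$ is *assumed* to have a good filtration and $A^U$ is strongly $F$-regular, then $A$ is $F$-rational [H3, Corollary 3.9].

These are partial analogues of the characteristic zero theorems of Boutot [Bo] and Popov [Po] on rational singularities.

### New results

For $w$ in the Weyl group put
$$U(w)=U\cap wUw^{-1}.$$
Up to conjugacy, these are all the intersections of two maximal unipotent subgroups. The group $U_P$ is the special case where $w$ is the longest element for the Levi factor of $P$.

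**Theorem A.** *Let $A$ be a $G$-$F$-pure $G$-algebra. For every $w$, the ring $A^{U(w)}$ is finitely generated and $F$-pure. If $A$ is a strongly $F$-regular domain, so is $A^{U(w)}$.*

*In particular, if $\operatorname{Sym}V$ has a good filtration, then $(\operatorname{Sym}V)^{U(w)}$ is a finitely generated, strongly $F$-regular, Gorenstein UFD for every $w$.*

This enlarges the class of subgroups in [H3], and it removes the graded and Gorenstein hypotheses. Since $A^G=(A^U)^T$ is a direct summand of $A^U$, $F$-purity and strong $F$-regularity also pass to $A^G$.

The next theorem assumes neither a good filtration nor an equivariant splitting. For a weight $\lambda$ let $\|\lambda\|=\max_\alpha\langle\lambda,\alpha^\vee\rangle$, the maximum over all roots. This is a Weyl-invariant norm. For a finite-dimensional module $N$, let $\|N\|$ be the largest norm of a weight of $N$. Let $h=\|\rho\|+1$ be the Coxeter number (the largest one, if $G$ is not simple).

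**Theorem B.** *Let $A=\bigoplus_{j\ge0}A_j$ be a graded $G$-algebra with $A_0=k$ and $\|A_j\|\le\beta j$ for all $j$. Let $\delta$ be the sum of the degrees of a homogeneous system of parameters. Assume*
$$p>\beta\delta+h-1 .$$
*If $A$ is $F$-pure, then $A$ is $G$-$F$-pure. Hence, if $A$ is $F$-pure (respectively strongly $F$-regular), so are $A^G$ and all $A^{U(w)}$.*

If $A$ is generated in degree one, the condition reads $p\ge\|A_1\|\dim A+h$. It involves neither the equations of $A$ nor its embedding dimension.

For the converse we need a freeness condition. A $G$-algebra $A$ which is a normal domain satisfies **(P)** if there are nonzero $c_1,\dots,c_s\in A^U$ such that

* their common zero locus in $\operatorname{Spec}A$ is empty or has codimension at least $2$;
* for each $i$ there is a $U$-equivariant morphism $\operatorname{Spec}A_{c_i}\to U$.

Thus $\operatorname{Spec}A$ is a principal $U$-bundle outside codimension two.

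**Theorem C.** *Assume that $A$ satisfies (P).*

1. *If $A^U$ is $F$-rational, then $A$ has a good filtration.*
2. *If $A$ is a UFD, then $A^U$ is strongly $F$-regular if and only if $A$ is strongly $F$-regular and $G$-$F$-pure.*

**Corollary.** *Suppose that $U\to GL(V)$ is a closed immersion and $m\ge2\dim V$. Then $\operatorname{Sym}V$ has a good filtration if and only if $\operatorname{Sym}(V^{\oplus m})^U$ is $F$-rational, if and only if this ring is strongly $F$-regular.*

Some freeness is needed. If $V$ is the Frobenius twist of the standard $SL_2$-module, then $(\operatorname{Sym}V)^U$ is a polynomial ring, but $V$ has no good filtration.

Finally, for singular rings a good filtration is not enough.

**Theorem D.** *For $G=SL_2$ and every $p$ there is a standard graded, strongly $F$-regular hypersurface $A$ with a good filtration such that $A^U$ is not $F$-pure. It has $\|A_1\|=1$ and $\dim A=4p^2-5$.*

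So $G$-$F$-purity in Theorem A cannot be weakened to a good filtration, and the bound in Theorem B must grow with the dimension. I do not claim that this bound is optimal.

## 2. Equivariant retractions

Subscripts as in $G_r$ and $U_r$ denote Frobenius kernels. We write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules. We use the following standard facts.

**Steinberg modules** [J, II.3, II.9, II.10]. The module
$$St_r=\Delta((q-1)\rho)=St\otimes St^{(1)}\otimes\dots\otimes St^{(r-1)}$$
is self-dual, and it is simple and projective over $G_r$. Let $v_+$ and $v_-$ be highest and lowest weight vectors. As a $U_rT$-module, $St_r\cong k[U_r]\otimes(q-1)\rho$, and it is free over $\operatorname{Dist}(U_r)$ with basis $v_-$.

**Good filtrations** [J, II.4], [M]. A module $M$ of countable dimension has a good filtration if and only if $H^1(G,M\otimes\nabla(\lambda))=0$ for all dominant $\lambda$. In that case $\operatorname{Ext}^i_G(\Delta(\lambda),M)=0$ for all $i>0$. Such modules are closed under tensor products and cokernels of injections. The product of highest weight vectors in $\Delta(\lambda)\otimes\Delta(\mu)$ generates a copy of $\Delta(\lambda+\mu)$, and the quotient has a Weyl filtration.

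**$F$-singularities** [HH], [H3, §2]. A finitely generated domain $R$ is strongly $F$-regular if each $c\ne0$ is sent to $1$ by an $R^q$-linear map $R\to R^q$, for some $q$ and hence for all large $q$. It suffices to check one $c$ for which $R_c$ is strongly $F$-regular, and the strongly $F$-regular locus is open [HH, Theorem 3.3]. Strongly $F$-regular rings are $F$-rational, and $F$-rational finitely generated algebras are Cohen–Macaulay.

**Lemma 1.** *Let $A$ be a reduced $G$-algebra.*

(a) *If $A$ is $G$-$F$-pure, then $St_r\otimes A^{p^r}\subset St_r\otimes A^{p^e}$ has a $(G,A^{p^r})$-linear retraction for all $r\ge e\ge0$.*

(b) *If there is a $G$-map $\theta:St\otimes St\to\operatorname{Hom}_{A^p}(A,A^p)$ with $\theta(z)(1)=1$ for some $z$, then $A$ is $G$-$F$-pure.*

*Proof.* (a) Take a retraction as in the definition, for some exponent $r_0$. Restrict it to
$$St_{r_0}\otimes A^{p^{r_0-1}}=St_{r_0-1}\otimes(St\otimes A)^{(r_0-1)},$$
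apply $\operatorname{Hom}_{G_{r_0-1}}(St_{r_0-1},-)$, and untwist. This gives a retraction of $St\otimes A^p\subset St\otimes A$.

Its $i$th twist retracts $St^{(i)}\otimes A^{p^i}$ onto $St^{(i)}\otimes A^{p^{i+1}}$. Tensor with the other factors of $St_r$, and compose for $e\le i<r$.

(b) Identify the first factor with $St^*$. The map $z\mapsto\theta(z)(1)$ takes values in $A^p$, on which $G_1$ acts trivially. Since $\operatorname{End}_{G_1}(St)=k$, this map is the evaluation pairing times a fixed element of $A^p$. By hypothesis that element is a nonzero scalar, which we may take to be $1$. With dual bases $v_i,v_i^*$, the required retraction is
$$v\otimes a\mapsto\sum_iv_i\otimes\theta(v_i^*\otimes v)(a).\qquad\square$$

The next lemma is a quantitative form of a device used in [H1], [H3].

**Lemma 2.** *Let $\Lambda$ be a $G$-algebra and $i:M\to M'$ a map of finitely generated $(G,\Lambda)$-modules. Let $N\subset\operatorname{Hom}_\Lambda(M',M)$ be a finite-dimensional $G$-submodule. Assume that $N$ contains a retraction of $i$, and that $\varphi\circ i$ is a scalar for every $\varphi\in N$. If*
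$$\text{(a) }\ \|N\|<q\qquad\text{or}\qquad\text{(b) }\ \|N\|<2q(p-h+1),$$
*then $St_r\otimes M\to St_r\otimes M'$ has a $(G,\Lambda)$-linear retraction.*

*Proof.* Sending $\varphi$ to $\varphi\circ i$ is a $G$-surjection $N\to k$. It suffices to find a $G$-linear section of $St_r\otimes N\to St_r$, because then
$$St_r\otimes M'\to St_r\otimes N\otimes M'\to St_r\otimes M$$
is the retraction we want.

Write $\operatorname{Hom}_{G_r}(St_r,St_r\otimes N)=Q^{(r)}$ for a $G$-module $Q$. Projectivity of $St_r$ over $G_r$ gives a surjection $Q\to k$. We must show that $Q^G\to k$ is onto.

Since $St_r$ is simple over $G_r$, evaluation embeds $St_r\otimes Q^{(r)}$ in $St_r\otimes N$. For a fixed coroot, its maximum on the weights of a module is additive under tensor products. Hence $q\|Q\|\le\|N\|$.

In case (a), all weights of $Q$ are zero, so $Q$ is a trivial module.

In case (b), $\|Q\|<2(p-h+1)$. A nonzero dominant weight linked to $0$ has the form $\lambda=y\rho-\rho+p\gamma$, with $y$ in the Weyl group and $\gamma\ne0$ in the root lattice. Write $\gamma$ as a sum of as few roots as possible. These roots have pairwise nonnegative inner products, so $\|\gamma\|\ge2$. Therefore
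$$\|\lambda\|\ge2p-2(h-1),$$
and $\lambda$ is not a weight of $Q$. By the linkage principle [J, II.6.17], $Q$ is the direct sum of a trivial module and a module without trivial composition factors. The second summand maps to zero in $k$. $\square$

## 3. Finite generation

Fix $w$ and put $H=U(w)$. Its roots are the $\alpha>0$ with $(ww_0)^{-1}\alpha<0$. Extend a reduced word for $ww_0$ to a reduced word $(i_1,\dots,i_n)$ for the longest element $w_0$, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The roots of $H$ then form an initial segment $\beta_1,\dots,\beta_\ell$. In the coordinates $u=x_{\beta_1}(t_1)\cdots x_{\beta_n}(t_n)$ on $U$, the invariants under left translation are
$$k[U]^H=k[t_{\ell+1},\dots,t_n].\tag{1}$$

**Proposition 3.** *$A^H$ is finitely generated for every $G$-algebra $A$.*

The proof uses known properties of canonical bases, in the spirit of Caldero's toric degenerations [Ca]. I make no claim of novelty for this proposition.

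*Proof.* We have $A^H\cong(A\otimes k[G/H])^G$, so it suffices to treat $k[G/H]$. A commutative algebra with a rational $G$-action is finitely generated if its invariants under a maximal unipotent subgroup are [Gr, Theorem 16.2]. So it suffices to show that $k[G/U^-]^H$ is finitely generated, where $U^-$ is opposite to $U$.

For dominant $\lambda$, let $v_\lambda$ be a lowest weight vector in the Weyl module of lowest weight $-\lambda$. Let $C_\lambda\subset k[U]$ be the space of functions $u\mapsto\xi(uv_\lambda)$, with $\xi$ a linear form. Restriction to $U$ identifies $k[G/U^-]$, as a $U$-algebra, with $\bigoplus_\lambda C_\lambda e^\lambda$.

Order $\mathbb N^n$ lexicographically, with the first coordinate most significant. The monomials $t^a$ are dual to the PBW basis $E^{(a)}=E_{\beta_1}^{(a_1)}\cdots E_{\beta_n}^{(a_n)}$ of $\operatorname{Dist}(U)$. Let $b(a)$ be the canonical basis in Lusztig's parametrization, with the quantum parameter specialized to $1$. For a suitable choice of signs of the root vectors, the following hold over $\mathbb Z$, and hence over $k$.

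1. We have $b(a)\in E^{(a)}+\sum_{a'>a}\mathbb ZE^{(a')}$ ([L2]; see [Ki, §4] for the dual form).
2. The nonzero vectors $b(a)v_\lambda$ form a basis of the Weyl module [L1, §14.4].
3. We have $b(a)v_\lambda\ne0$ if and only if $l_i(a)\le\langle\lambda,\alpha_i^\vee\rangle$ for all $i$. Here each $l_i$ is a maximum of finitely many integral linear forms in $a$ [BZ, §§3.1, 3.3].

By (1) in this list, the dual basis element $b^*(a)\in k[U]$ has leading monomial $t^a$. By (2), $C_\lambda$ has as a basis the $b^*(a)$ with $b(a)v_\lambda\ne0$.

A polynomial lies in $k[t_{\ell+1},\dots,t_n]$ exactly when its leading monomial does. Therefore $k[G/U^-]^H$ has the basis $b^*(a)e^\lambda$, indexed by
$$\Gamma=\{(\lambda,a):\ b(a)v_\lambda\ne0,\ a_1=\dots=a_\ell=0\}.$$
By (3), $\Gamma$ is the set of lattice points of a rational polyhedral cone, so it is a finitely generated monoid. Take the basis elements indexed by a finite generating set of $\Gamma$. Their products realize every leading monomial occurring in each $C_\lambda^He^\lambda$, so they span the algebra. $\square$

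## 4. Proof of Theorem A

The following lemma is where the shape of $H=U(w)$ is used.

**Lemma 4.** *Let $W$ be a finite-dimensional $G$-module and $0\ne c\in W^H$. For all large $r$ there is an $H$-invariant linear form $\xi$ on $Z=(St_r\otimes W)^{H_r}$ with $\xi(v_+\otimes c)=1$.*

*Proof.* The space $Z$ is stable under $HT$ and contains $v_+\otimes c$. Let $\eta=w(2\rho^\vee)$. Then
$$\langle\beta_j,\eta\rangle>0\quad(j\le\ell),\qquad\langle\beta_j,\eta\rangle<0\quad(j>\ell).$$
Call $\langle\lambda,\eta\rangle$ the *level* of a weight $\lambda$. Let $b$ be the level of $(q-1)\rho$. Choose $m$, independent of $r$, so that all levels in $W$ lie in $[-m,m]$.

As in equation (1),
$$k[U_r]^{H_r}=k[t_{\ell+1},\dots,t_n]/(t_{\ell+1}^q,\dots,t_n^q).$$
So the weights of $St_r^{H_r}$ have the form $(q-1)\rho-\sum_{j>\ell}a_j\beta_j$ with $a_j\ge0$, and their levels are at least $b$. Now filter $W$ by $HT$-submodules with one-dimensional quotients. Left exactness of invariants shows that every level in $Z$ is at least $b-m$.

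Choose a weight $\mu$ in which $c$ has a nonzero component. Choose $\xi$ with $\xi(v_+\otimes c)=1$ that vanishes on all weight spaces except that of $(q-1)\rho+\mu$. This weight has level at most $b+m$.

Let $\alpha$ be a root of $H$, and let $z\in Z$ have weight $\lambda$. Since $H_r$ acts trivially on $Z$,
$$x_\alpha(t)z=z+\sum_{j\ge1}t^{jq}z_j,$$
with $z_j\in Z$ of weight $\lambda+jq\alpha$. These weights have level at least $b-m+q$. If $q>2m$, then $\xi(z_j)=0$ for all $j\ge1$. Thus $\xi$ is invariant under the root subgroups of $H$, and these generate $H$. $\square$

**Lemma 5.** *Let $A$ be a finitely generated strongly $F$-regular domain and $W\subset A$ a finite-dimensional subspace. For some $e$, the multiplication map $W\otimes A^{p^e}\to A$ has an $A^{p^e}$-linear retraction.*

*Proof.* Let $K=\operatorname{Frac}A$, and let $a_1,\dots,a_s$ be a basis of $W$. The rank of this family over $K^{p^e}$ is nondecreasing in $e$, so it is constant for $e\ge e_0$.

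Choose a maximal subfamily that is independent over $K^{p^{e_0}}$. The coefficients expressing the other $a_j$ in this subfamily are unique, so they lie in $\bigcap_eK^{p^e}=k$. Hence the whole family is independent over $K^{p^{e_0}}$.

Clearing denominators gives $A^{p^{e_0}}$-linear maps $\varphi_i:A\to A^{p^{e_0}}$ and a nonzero $d\in A^{p^{e_0}}$ with $\varphi_i(a_i)=d$ and $\varphi_i(a_j)=0$ for $j\ne i$. By strong $F$-regularity, some $A^{p^e}$-linear map $A^{p^{e_0}}\to A^{p^e}$ sends $d$ to $1$. Its composites with the $\varphi_i$ are the coordinates of a retraction. $\square$

*Proof of Theorem A.* Finite generation is Proposition 3.

Suppose that $A$ is a strongly $F$-regular domain, and let $0\ne c\in A^H$. Let $W$ be the $G$-span of $c$, and take a retraction $A\to W\otimes A^{p^e}$ from Lemma 5.

The $G$-module $\operatorname{Hom}_{A^{p^e}}(A,W\otimes A^{p^e})$ is rational, because a map is determined on a finite-dimensional $G$-stable generating subspace of $A$. So the $G$-span $N$ of our retraction is finite-dimensional. It is spanned by retractions, so Lemma 2(a) applies for all large $r$. Composing the result with the retraction of Lemma 1(a), we get a $(G,A^q)$-linear map
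$$\Psi:St_r\otimes A\to St_r\otimes W\otimes A^q,\qquad\Psi(v_+\otimes c)=v_+\otimes c\otimes1 .$$

Take $r$ large enough for Lemma 4 as well. For $a\in A^H$, the element $\Psi(v_+\otimes a)$ is $H$-invariant. Since $H_r$ acts trivially on $A^q$, it lies in $Z\otimes A^q$. Define
$$\varphi(a)=(\xi\otimes1)\,\Psi(v_+\otimes a).$$
Since $\xi$ is $H$-invariant, $\varphi(a)\in(A^q)^H=(A^H)^q$. The map $\varphi$ is $(A^H)^q$-linear, and $\varphi(c)=1$. Hence $A^H$ is strongly $F$-regular.

If $A$ is only $G$-$F$-pure, take $c=1$ and $W=k$. Lemma 1(a) provides $\Psi$ directly, and the same formula gives a Frobenius splitting of $A^H$.

Finally, let $A=\operatorname{Sym}V$ have a good filtration. It is $G$-$F$-pure by [H2, Lemma 2], so the above applies. The group $H$ is connected and has no nontrivial characters, so the prime factors of an invariant are invariant. Thus $A^H$ is a UFD. A finitely generated Cohen–Macaulay UFD is Gorenstein. $\square$

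## 5. Proof of Theorem B

Let $\mathfrak m=A_{>0}$, and let $x_1,\dots,x_d$ be the given parameters.

We first show that $A$ is generated over $A^p$ in degrees at most $p\delta$. By $F$-purity, Frobenius is injective on each $H^i_{\mathfrak m}(A)$. It multiplies degrees by $p$, and these modules vanish in large degrees. So they vanish in all positive degrees.

The Koszul complex $K$ on $x_1^p,\dots,x_d^p$ has homology of finite length. Hence $K\simeq K\otimes_AR\Gamma_{\mathfrak m}(A)$. The terms of $K$ are sums of modules $A(-s)$ with $0\le s\le p\delta$. Therefore the homology of $K$ vanishes in degrees above $p\delta$. This applies in particular to $A/(x_1^p,\dots,x_d^p)$, and the graded Nakayama lemma gives the claim.

Let $N$ be the $G$-module of degree-preserving $A^p$-linear maps $A\to A^p$. Each $\varphi\in N$ restricts on $A^p$ to the scalar $\varphi(1)$. The degree zero component of a Frobenius splitting is a retraction lying in $N$.

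By the claim, $N$ embeds in $\bigoplus_{j\le p\delta}\operatorname{End}_k(A_j)$. Hence
$$\|N\|\le2\beta p\delta<2p(p-h+1).$$
Lemma 2(b), with $r=1$, shows that $A$ is $G$-$F$-pure.

The remaining assertions follow from Theorem A. Note that a strongly $F$-regular graded ring with $A_0=k$ is normal and connected, hence a domain. $\square$

## 6. The converse

Assume (P), and put $R=A^U$. The equivariant morphisms in (P), and normality of $A$, give
$$A_{c_i}\cong k[U]\otimes R_{c_i}\ \text{ as $U$-algebras},\qquad A=\bigcap_iA_{c_i},\qquad R=\bigcap_iR_{c_i}.\tag{2}$$

### Proof of Theorem C(1)

The idea of using first cohomology to obstruct good properties of an invariant ring appears in Kemper's work [Ke].

Put $A'=A\otimes k[G/U]=\operatorname{ind}_U^GA$, so that $A'^G=R$. Let
$$N=H^1(G,A')\cong\bigoplus_\lambda H^1(G,A\otimes\nabla(\lambda)).$$
We must show that $N=0$. By Touzé and van der Kallen [TK], $H^*(G,A')$ is a finitely generated algebra. So $N$ is a finitely generated $R$-module.

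Restriction to $U$, followed by evaluation at the identity coset, gives a map $N\to H^1(U,A)$. It is injective, being the first map in the five-term sequence for induction [J, I.4.5]. It is $R$-linear and commutes with Frobenius, which raises cocycles to the $p$th power.

Let $\mathfrak a=(c_1,\dots,c_s)R$, and let $z$ be a $1$-cocycle of $U$ with values in $A$. By (2), each $A_{c_i}$ is an injective $U$-module, so $z=\partial a_i$ for some $a_i\in A_{c_i}$. The differences $a_i-a_j\in R_{c_ic_j}$ form a Čech cocycle. This defines an $R$-linear map
$$H^1(U,A)\to H^2_{\mathfrak a}(R)$$
which commutes with Frobenius. It is injective: if the Čech class vanishes, the $a_i$ can be chosen equal, and then they lie in $A$ by (2). So $N$ is a Frobenius-stable submodule of $H^2_{\mathfrak a}(R)$.

Suppose that $N\ne0$, and let $\mathfrak p$ be minimal in its support. Then $\mathfrak p\supset\mathfrak a$. By (2), $H^0_{\mathfrak a}(R)=H^1_{\mathfrak a}(R)=0$. The spectral sequence $H^i_{\mathfrak p}H^j_{\mathfrak a}\Rightarrow H^{i+j}_{\mathfrak p}$ therefore shows that the natural map identifies $H^2_{\mathfrak p}(R_{\mathfrak p})$ with the $\mathfrak p$-power torsion of $H^2_{\mathfrak a}(R_{\mathfrak p})$.

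Thus $N_{\mathfrak p}$ is a nonzero Frobenius-stable submodule of $H^2_{\mathfrak p}(R_{\mathfrak p})$ of finite length. Since $R_{\mathfrak p}$ is Cohen–Macaulay, it has dimension $2$. By Smith's theorem [Sm, Theorem 2.6], the top local cohomology of an excellent $F$-rational local ring has no nonzero proper Frobenius-stable submodule. But it does not have finite length in dimension $2$. This is a contradiction. $\square$

### Lifting maps from $R$ to $A$

**Lemma 6.** *Let $A$ be a UFD which satisfies (P) and has a good filtration. Let $c\in R$ have weight $\mu$, and suppose that $\lambda=(q-1)\rho-\mu$ is dominant. If some $R^q$-linear map $\varphi:R\to R^q$ sends $c$ to $1$, then there is a $G$-map*
$$\theta:\Delta(\lambda)\otimes St_r\to\mathcal C:=\operatorname{Hom}_{A^q}(A,A^q)$$
*with $\theta(z)(c)=1$ for some $z$.*

*Proof.* **Step 1: $\mathcal C$ has a good filtration.** Under precomposition, $\mathcal C$ is a reflexive $A$-module of rank one. It is therefore free, say on $\tau$. Write $g\tau=u(g)\tau$. Then $u$ is a nowhere vanishing function on $G\times\operatorname{Spec}A$. Since $k[G]^\times=k^\times$, it is independent of $g$, so $u=1$. Thus $\mathcal C\cong A$ as a $G$-module.

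**Step 2: extending $\varphi$.** Replace $\varphi$ by its component of weight $-\mu$, which still sends $c$ to $1$. By (2),
$$(A_{c_i})^{U_r}=k[U]^q\otimes R_{c_i}=(A_{c_i})^q\otimes_{R^q}R .$$
So $\varphi$ extends uniquely to an $A^q$-linear map $(A_{c_i})^{U_r}\to(A_{c_i})^q$. These extensions agree on overlaps. By (2) they restrict to an $A^q$-linear map
$$\tilde\varphi:A^{U_r}\to A^q .$$
This is the unique $A^q$-linear extension of $\varphi$. Hence it is $U$-invariant of weight $-\mu$.

**Step 3: a highest weight vector in $\mathcal C$.** Let $\nu$ span the one-dimensional two-sided socle of the local Hopf algebra $\operatorname{Dist}(U_r)$. It is fixed under conjugation by $U$ and has weight $2(q-1)\rho$. The antipode sends it to $\pm\nu$. We normalize so that $\nu v_-=v_+$.

We have $\nu A\subset A^{U_r}$. So $\psi=\tilde\varphi\circ\nu$ is a $U$-invariant element of $\mathcal C$ of weight $\lambda+(q-1)\rho$. It defines a $G$-map $\Delta(\lambda+(q-1)\rho)\to\mathcal C$.

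The source embeds in $\Delta(\lambda)\otimes St_r$ with Weyl-filtered quotient. By Step 1, the map extends to a $G$-map $\theta:\Delta(\lambda)\otimes St_r\to\mathcal C$. It satisfies $\theta(v\otimes v_+)=\psi$, where $v$ is a highest weight vector of $\Delta(\lambda)$.

**Step 4: evaluating at $c$.** Let $\sigma=\theta(v\otimes v_-)$. Since $U$ fixes $v$, we have $\nu\cdot\sigma=\psi$. Since $U_r$ acts trivially on $A^q$, we also have $\nu\cdot\sigma=\pm\sigma\circ\nu$. So $\pm\sigma$ and $\tilde\varphi$ agree on $\nu A$.

The module $k[U]$ is free over $\operatorname{Dist}(U_r)$, so (2) gives $\nu A_{c_1}=(A_{c_1})^{U_r}$. Both maps are $A^q$-linear and $A^q$ is a domain, so they agree on all of $A^{U_r}$. In particular $\sigma(c)=\pm1$. $\square$

### Proof of Theorem C(2)

The "if" direction is Theorem A.

Conversely, let $R$ be strongly $F$-regular. By part (1), $A$ has a good filtration. Lemma 6 with $c=1$ and $q=p$, followed by Lemma 1(b), shows that $A$ is $G$-$F$-pure.

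The ideal of the singular locus of $A$ is nonzero and $G$-stable. So it contains a nonzero $U$-invariant weight vector $c$, and $A_c$ is regular. For large $q$ the hypotheses of Lemma 6 hold for this $c$. Hence some element of $\operatorname{Hom}_{A^q}(A,A^q)$ sends $c$ to $1$, and $A$ is strongly $F$-regular. $\square$

### Proof of the Corollary

Let $n=\dim V$. The variety $(V^*)^n$ contains $GL(V^*)$ as an open subset. This subset is a principal $U$-bundle over its quotient by $U$, and the bundle is Zariski locally trivial because $U$ is split unipotent. So some nonempty $U$-stable open subset of $(V^*)^n$ maps equivariantly to $U$. The ideal of its complement contains a nonzero $U$-invariant $c$.

Since $m\ge2n$, we may take two copies of $c$ in disjoint sets of variables. They verify (P) for $\operatorname{Sym}(V^{\oplus m})$.

This algebra is $(\operatorname{Sym}V)^{\otimes m}$ and has $\operatorname{Sym}V$ as a direct summand. So it has a good filtration exactly when $\operatorname{Sym}V$ does. Now apply Theorems A and C(1). $\square$

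## 7. Proof of Theorem D

Let $G=SL_2$ and $n=p^2-1$. Let
$$S=k[x_1,y_1,\dots,x_{2n},y_{2n}],$$
where each pair $x_i,y_i$ spans a copy of the standard module $E$, and $U$ acts by $x_i\mapsto x_i+ty_i$. Put
$$f=\sum_{\substack{I\subset\{1,\dots,2n\}\\|I|=n}}\ \prod_{i\in I}x_i\prod_{i\notin I}y_i,\qquad A=S/(f).$$

**The polynomial $f$ is invariant.** Setting all $y_i=1$ turns $f$ into the elementary symmetric function $e_n(x_1,\dots,x_{2n})$. We have
$$e_n(x_1+t,\dots,x_{2n}+t)=\sum_{j=0}^n\binom{n+j}{j}t^je_{n-j}(x).$$
For $1\le j\le n$, adding $j$ to $p^2-1$ in base $p$ produces a carry, so $\binom{n+j}{j}=0$ in $k$. Thus $f$ is $U$-invariant. By the symmetry $x\leftrightarrow y$ it is also $U^-$-invariant, hence $G$-invariant.

Both $S$ and $fS\cong S$ have good filtrations, so $A$ has one. Put $R=S^U$. Applying $\operatorname{Hom}_G(\Delta(\lambda),-)$ for all dominant $\lambda$ gives
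$$A^U=R/fR .$$

The symmetric tensors in $E^{\otimes n}$ form the module $\Delta(n)=St_2$. The polynomial $f$ is multilinear, and it is symmetric in the first $n$ pairs and in the last $n$ pairs. Therefore
$$f\in M\subset S\quad\text{for a $G$-submodule }M\cong St_2\otimes St_2.\tag{3}$$

**The ring $A$ is strongly $F$-regular.** A nontrivial factorization of $f$ would split the indices into two nonempty sets $J$ and $J^c$. The factors would be homogeneous in the $x$ variables, so $|I\cap J|$ would be the same for all $I$ with $|I|=n$. This is false, so $f$ is irreducible.

Conca, De Stefani, Núñez-Betancourt and Smirnov [CDNS] proved that an irreducible polynomial whose monomials are all square-free defines an $F$-rational, hence strongly $F$-regular, hypersurface. For completeness, here is a proof by induction on the number of variables, over all algebraically closed fields.

Let $z$ be a variable. We may assume that $f$ involves another variable, since otherwise the hypersurface is smooth. Then $f$ is irreducible over $k(z)$. It stays irreducible over $\overline{k(z)}$, because a factorization must use disjoint sets of variables and so amounts to a coefficient matrix having rank one. By induction and faithfully flat descent, $A\otimes_{k[z]}k(z)$ is strongly $F$-regular. By openness, so is $A_c$ for some nonzero $c\in k[z]$ with simple roots.

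Translate any given closed point to the origin $\mathfrak m$; this preserves the hypotheses on $f$. Locally $c$ is then a unit, or a unit times $z$. Since $f|_{z=0}$ is nonzero with square-free leading monomial, $zf^{p-1}\notin\mathfrak m^{[p]}$. Fedder's criterion gives an $A_{\mathfrak m}^p$-linear map $A_{\mathfrak m}\to A_{\mathfrak m}^p$ sending $c$ to $1$. So $A_{\mathfrak m}$ is strongly $F$-regular.

**The ring $A^U$ is not $F$-pure.** Suppose that $R/fR$ is $F$-pure. By Theorem A, $R$ is a graded Gorenstein ring. Let $d$ be its dimension and $\mathfrak n$ its irrelevant ideal.

The module $H^{d-1}_{\mathfrak n}(R/fR)$ is the kernel of $f$ on $H^d_{\mathfrak n}(R)$, and its Frobenius action is the restriction of $f^{p-1}F$. So $f^{p-1}F$ is injective on the socle, and hence on all of $H^d_{\mathfrak n}(R)$. This module is the injective hull of $k$. By graded Matlis duality, some $R^p$-linear map $R\to R^p$ sends $f^{p-1}$ to $1$.

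The ring $S$ satisfies (P) with $c_1=y_1$ and $c_2=y_2$, using the functions $x_i/y_i$. Lemma 6, with $c=f^{p-1}$, $\mu=0$ and $q=p$, gives a $G$-map
$$\theta:St\otimes St\to\operatorname{Hom}_{S^p}(S,S^p)$$
with $\theta(z)(f^{p-1})=1$ for some $z$.

Evaluating at the origin, we obtain a nonzero invariant bilinear form
$$(v,v')\mapsto\theta(v\otimes v')(f^{p-1})(0)$$
on $St$. Since $St$ is simple, it defines an isomorphism $St\to St^*$. By (3), this isomorphism is the composite of the two $G$-maps
$$St\to St\otimes M,\quad v\mapsto v\otimes f,$$
$$St\otimes M\to St^*,\quad v\otimes g\mapsto\big(v'\mapsto\theta(v\otimes v')(f^{p-2}g)(0)\big).$$

So $St$ is a direct summand of $St\otimes St_2\otimes St_2$. It is therefore free over the local algebra $\operatorname{Dist}(U_2)$, which has dimension $p^2$. But $\dim St=p$, a contradiction. $\square$

Since $k[SL_2/U]=k[x_0,y_0]$, we have $A[x_0,y_0]^G\cong A^U$. Hence there is also a strongly $F$-regular hypersurface with a good filtration whose ring of $G$-invariants is not $F$-pure.
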